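# A short proof of the Bueno–Ercole–Ferreira–Zumpano theorem on the p-Laplacian with gradient dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bueno, Ercole, Ferreira and Zumpano proved that the Dirichlet problem for $-\Delta_pu=\omega(x)f(u,|\nabla u|)$ has a positive solution when $f$ satisfies two local inequalities and has natural growth in the gradient. We give a short, self-contained proof. An explicit barrier replaces their auxiliary nonlinear radial problem, and one energy inequality handles the natural growth. No sub- and supersolution theorem is invoked. The proof also removes their compatibility condition between the auxiliary domains and needs no smoothness of the domain.

## 1. The theorem

Let $N\ge2$ and $1<p<\infty$, and let $\Omega\subset\mathbb R^N$ be a bounded domain. Let $\omega:\overline\Omega\to[0,\infty)$ and $f:[0,\infty)^2\to[0,\infty)$ be continuous. We consider
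$$
-\Delta_pu=\omega(x)f(u,|\nabla u|)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}
$$

The constants $k_1$ and $k_2$ below are those of [1]. Fix a ball $B_\rho\subset\Omega$ and take its centre as the origin. Put $\omega_\rho(s)=\min_{|x|=s}\omega(x)$ for $0\le s\le\rho$, and assume $\omega_\rho\not\equiv0$. This is automatic if the zeros of $\omega$ are isolated. Define
$$
k_2=\left[\max_{0\le r\le\rho}\int_r^\rho\left(\int_0^r\Big(\frac s\theta\Big)^{N-1}\omega_\rho(s)\,ds\right)^{\frac1{p-1}}d\theta\right]^{1-p},
$$
and let $t\in(0,\rho)$ be a value of $r$ at which the maximum is attained.

Fix also a smooth bounded domain $\Omega_2\supset\Omega$. Let $\phi$ be the nonnegative Lipschitz function that solves $-\Delta_p\phi=\|\omega\|_\infty$ in $\Omega_2$ and vanishes on $\partial\Omega_2$. Define
$$
k_1=\|\phi\|_\infty^{1-p},\qquad \gamma_0=\frac{\|\nabla\phi\|_\infty}{\|\phi\|_\infty}.
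$$

**Theorem.** *Let $0<\delta<M$, $\gamma\ge\gamma_0$ and $C>0$. Suppose that*

- **(H1)** $f(s,\tau)\le k_1M^{p-1}$ *for* $0\le s\le M$, $0\le\tau\le\gamma M$;
- **(H2)** $f(s,\tau)\ge k_2\delta^{p-1}$ *for* $\delta\le s\le M$, $0\le\tau\le\gamma M$;
- **(H3)** $f(s,\tau)\le C(1+\tau^p)$ *for* $0\le s\le M$, $\tau\ge0$.

*Then* (P) *has a weak solution $u\in W_0^{1,p}(\Omega)$ with $\delta\le\|u\|_\infty\le M$. It is positive: its essential infimum on every compact subset of $\Omega$ is positive.*

### Previous results

The main theorem of Bueno, Ercole, Ferreira and Zumpano [1, Theorem 10] is a special case. There $\Omega$ is smooth, $f$ is $C^1$, and
$$\gamma=\gamma_\rho:=\|\nabla\phi_\rho\|_\infty/\|\phi_\rho\|_\infty,$$
where $\phi_\rho\in W_0^{1,p}(B_\rho)$ solves $-\Delta_p\phi_\rho=\omega_\rho(|x|)$. The ball is required to satisfy the compatibility condition $\gamma_0\le\gamma_\rho$. Their growth hypothesis is $f(s,\tau)\le C(s)(1+\tau^p)$ with $C(\cdot)$ increasing, which gives (H3) with $C=C(M)$.

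The proof in [1] is the only one I know. It has three stages.

1. A nonlinear radial problem is solved in $B_\rho$ by Schauder's theorem, on a subset of $C^1$ defined by three auxiliary functions.
2. The radial solution is extended by zero. Hopf's lemma and an excision of the critical set show that the extension is a subsolution.
3. This subsolution is paired with a multiple of $\phi$, and the sub- and supersolution theorem of Boccardo, Murat and Puel [2] for equations with natural growth is quoted.

The related papers [3, 4, 5] use a multiple of the first eigenfunction as a subsolution. That requires a lower bound on the nonlinearity near $u=0$, so they do not cover the theorem, in which $f(s,\tau)$ may vanish for all small $s$.

### What is new

**Stages 1 and 2 are eliminated.** The lower barrier is an explicit integral that does not involve $f$. We compare with it only inside $B_\rho$, so no extension lemma is needed.

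**The theorem quoted in stage 3 is not needed.** Its main difficulty is the strong compactness of approximate solutions. Here the single inequality (2) below gives both the energy bound and the strong convergence. The whole proof has one fixed point argument, and it uses no regularity estimates for the solution or its approximations.

**The statement is stronger.** One may take $\gamma=\gamma_0$ with any ball on which $\omega_\rho\not\equiv0$. For example, let $\omega\equiv1$ and let $\Omega=\Omega_2$ be convex with inradius $r_*$. To meet the compatibility condition, [1, §6.3] uses a maximum principle of Payne and Philippin and takes $\rho=N^{-1/p}r_*$. We can take $\rho=r_*$, with or without convexity. Since $k_2$ is proportional to $\rho^{-p}$ in this case, this divides $k_2$ by $N$.

Several ideas are borrowed. The upper barrier is that of [1], and outside $B_t$ our lower barrier equals their auxiliary function $\Psi_\delta$. Truncation between barriers is classical; see Deuel and Hess [6]. Exponential test functions are the usual tool for natural growth, as in [2]. Inequality (2) is a variant of Giaquinta and Giusti's observation [7] that bounded solutions are quasi-minima. The useful difference is that their constant is replaced by a weight that equals $1$ where the two competing functions agree.

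## 2. Tools

Write $A(\xi)=|\xi|^{p-2}\xi$, $p'=p/(p-1)$ and $X=W_0^{1,p}(\Omega)$. Inequalities between functions hold almost everywhere. For a bounded open set $D$, the statement "$-\Delta_pv=h$ in $D$" means that $v\in W^{1,p}(D)$, $h\in L^1(D)$, and
$$
\int_DA(\nabla v)\cdot\nabla\zeta=\int_Dh\zeta\qquad\text{for all }\zeta\in W_0^{1,p}(D)\cap L^\infty(D).
$$

We use the theorems of Schauder and Rellich and basic properties of Sobolev spaces [8, Chapter 1]. In particular, $\max$ and $\min$ are continuous operations on $W^{1,p}$, and $\nabla v=\nabla w$ on $\{v=w\}$. By uniform convexity,
$$
v_j\rightharpoonup v\text{ in }X\ \text{ and }\ \limsup_j\|\nabla v_j\|_p\le\|\nabla v\|_p\quad\Longrightarrow\quad v_j\to v\text{ in }X. \tag{1}
$$
The next two facts are standard, and we include their proofs for completeness.

**Comparison.** *Let $-\Delta_pv=g$ and $-\Delta_pw=h$ in $D$. Suppose that $v\le w$ on $\partial D$, meaning $(v-w)^+\in W_0^{1,p}(D)$, and that $g\le h$ on $\{v>w\}$. Then $v\le w$ in $D$.*

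*Proof.* Testing both equations with $\zeta=\min\{(v-w)^+,1\}$ gives
$$\int_D(A(\nabla v)-A(\nabla w))\cdot\nabla\zeta\le0.$$
Since $A$ is strictly monotone, $\nabla\zeta=0$, and so $\zeta=0$. ∎

**The solution operator.** *For $h\in L^{p'}(\Omega)$, let $Sh$ be the unique minimizer in $X$ of $J_h(v)=\frac1p\int|\nabla v|^p-\int hv$, so that $-\Delta_p(Sh)=h$. Then $S:L^{p'}(\Omega)\to X$ is continuous and compact.*

*Proof.* It suffices to show that $h_j\rightharpoonup h$ implies $Sh_j\to Sh$. The sequence $Sh_j$ is bounded because $J_{h_j}(Sh_j)\le0$. Along any subsequence with a weak limit $w$, minimality and Rellich's theorem give
$$\limsup_j\frac1p\int|\nabla Sh_j|^p-\int hw\le J_h(v)\qquad\text{for all }v\in X.$$
Lower semicontinuity gives $w=Sh$. Taking $v=w$ and using (1) gives strong convergence. ∎

The following lemma deals with the natural growth.

**Lemma.** *Let $u,v\in X\cap L^\infty(\Omega)$ and $c>0$. If $-\Delta_pu=h$ in $\Omega$ and $|h|\le c(1+|\nabla u|^p)$, then*
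$$
\int_\Omega\big(1+|\nabla u|^p\big)\le\int_\Omega e^{pc|u-v|}\big(1+|\nabla v|^p\big). \tag{2}
$$

*Proof.* Put $E=e^{pc|u-v|}$ and $\zeta=(E-1)\operatorname{sgn}(u-v)$. By the chain rule, $\zeta\in X\cap L^\infty(\Omega)$ and $\nabla\zeta=pcE\,(\nabla u-\nabla v)$. Convexity gives $|\xi|^p-|\eta|^p\le pA(\xi)\cdot(\xi-\eta)$. Hence
$$
\int E\big(|\nabla u|^p-|\nabla v|^p\big)\le\frac1c\int A(\nabla u)\cdot\nabla\zeta=\frac1c\int h\zeta\le\int(E-1)\big(1+|\nabla u|^p\big).
$$
Cancelling $\int E|\nabla u|^p$ from the two ends gives (2). ∎

## 3. Proof of the theorem

For $v\in W^{1,p}(\Omega)$ with $0\le v\le M$, write $F(v)=\omega f(v,|\nabla v|)$. By (H3),
$$
0\le F(v)\le c\,(1+|\nabla v|^p),\qquad c:=C\|\omega\|_\infty. \tag{3}
$$
On this set of functions $F$ is continuous from $W^{1,p}$ to $L^1$, by dominated convergence along subsequences.

### Step 1. Two barriers

Put
$$
\Lambda=k_1M^{p-1}\|\omega\|_\infty,\qquad g(s)=k_2\delta^{p-1}\,\omega_\rho(s)\,\mathbf 1_{[0,t)}(s).
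$$
We also write $g$ for the function $g(|x|)$. By (H1) and (H2), $k_2\delta^{p-1}\le f(\delta,0)\le k_1M^{p-1}$. Therefore $0\le g\le\Lambda$.

The upper barrier is $U=M\phi/\|\phi\|_\infty$. In $\Omega$ it satisfies
$$
-\Delta_pU=\Lambda,\qquad 0\le U\le M,\qquad|\nabla U|\le\gamma M. \tag{4}
$$

The lower barrier is
$$
V(x)=\int_{|x|}^\rho q(\theta)^{\frac1{p-1}}\,d\theta\quad(x\in B_\rho),\qquad\text{where}\quad q(\theta)=\int_0^\theta\Big(\frac s\theta\Big)^{N-1}g(s)\,ds.
$$
Set $V=0$ in $\Omega\setminus B_\rho$. We have $0\le q(r)\le\Lambda r/N$ and $q'+(N-1)q/r=g$. So in $B_\rho$ the field $A(\nabla V)=-q(|x|)\,x/|x|$ is Lipschitz, and
$$-\Delta_pV=g\quad\text{in }B_\rho.$$
Comparison in $B_\rho$ gives $V\le U$. The definitions of $k_2$ and $t$ say exactly that $V=\delta$ on $\partial B_t$. Thus $\delta\le V\le M$ in $B_t$.

To bound $\nabla V$, test the equation in (4) with $\min\{1,(\rho-|x|)^+/\varepsilon\}$ and let $\varepsilon\to0$. This gives $\Lambda|B_\rho|\le(\gamma M)^{p-1}|\partial B_\rho|$. Since $|B_\rho|/|\partial B_\rho|=\rho/N$,
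$$
|\nabla V|^{p-1}\le\Lambda\rho/N\le(\gamma M)^{p-1}.
$$
So (H1) applies to $U$ in $\Omega$, and (H2) applies to $V$ in $B_t$. As $g=0$ outside $B_t$, we obtain
$$
F(U)\le\Lambda\ \text{ in }\Omega,\qquad F(V)\ge g\ \text{ in }B_\rho. \tag{5}
$$

### Step 2. Approximate solutions

For $v\in X$ and an integer $n\ge\Lambda$, put
$$
Tv=\max\{V,\min\{v,U\}\},\qquad F_n(v)=\min\{F(Tv),n\}.
$$
The map $F_n$ is continuous from $X$ to $L^1$, and $0\le F_n\le n$. It is therefore continuous into $L^{p'}$, with bounded range. Hence $S\circ F_n:X\to X$ is continuous with relatively compact range, and Schauder's theorem gives $u_n\in X$ with
$$-\Delta_pu_n=F_n(u_n)\quad\text{in }\Omega.$$

We apply comparison three times.

- Since $F_n\ge0$, we have $u_n\ge0$.
- On $\{u_n>U\}$ we have $Tu_n=U$, so $F_n(u_n)\le F(U)\le\Lambda$ there by (5). Hence $u_n\le U$ in $\Omega$.
- On $B_\rho\cap\{u_n<V\}$ we have $Tu_n=V$, so $F_n(u_n)=\min\{F(V),n\}\ge g$ there by (5). Also $V=0\le u_n$ on $\partial B_\rho$. Hence $V\le u_n$ in $B_\rho$.

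Thus $Tu_n=u_n$, and
$$
V\le u_n\le U,\qquad-\Delta_pu_n=\min\{F(u_n),n\}\quad\text{in }\Omega. \tag{6}
$$

### Step 3. The limit

By (3) and (6), the lemma applies to every $u_n$ with the same constant $c$. Taking $v=0$ in (2) gives
$$\int_\Omega(1+|\nabla u_n|^p)\le e^{pcM}|\Omega|.$$
So a subsequence converges, weakly in $X$ and almost everywhere, to some $u$ with $V\le u\le U$. In particular $\delta\le\|u\|_\infty\le M$.

Now take this limit as $v$ in (2). By dominated convergence,
$$
\int_\Omega\big(1+|\nabla u_n|^p\big)\le\int_\Omega e^{pc|u_n-u|}\big(1+|\nabla u|^p\big)\longrightarrow\int_\Omega\big(1+|\nabla u|^p\big).
$$
By (1), $u_n\to u$ strongly in $X$. Consequently $A(\nabla u_n)\to A(\nabla u)$ in $L^{p'}$, and
$$
\big|\min\{F(u_n),n\}-F(u)\big|\le|F(u_n)-F(u)|+(F(u)-n)^+\longrightarrow0\quad\text{in }L^1.
$$
Passing to the limit in (6) gives $-\Delta_pu=F(u)$. So $u$ solves (P).

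### Step 4. Positivity

This is the strong minimum principle, whose classical barrier proof is short. Let $P$ be the open set of points of $\Omega$ near which $u$ has a positive essential infimum. It contains $B_t$.

Suppose $y\in P$ and $B_R(y)\subset\Omega$. Choose $r\in(0,R)$ and $\varepsilon>0$ with $u\ge\varepsilon$ in $B_r(y)$. On the annulus $r<|x-y|<R$, let
$$
z(x)=\kappa\int_{|x-y|}^R\theta^{\frac{1-N}{p-1}}\,d\theta,
$$
with $\kappa>0$ chosen so that $z=\varepsilon$ on the inner sphere. Then $-\Delta_pz=0\le F(u)$ in the annulus and $z\le u$ on its boundary. Comparison gives $u\ge z$ there, so $B_R(y)\subset P$.

It follows that $P$ is also closed in $\Omega$. Since $\Omega$ is connected, $P=\Omega$. This completes the proof. ∎

**Remark.** If $\Omega$ is smooth, the solution has the same regularity as in [1], for the same reason. By Lieberman [9, Theorem 1], a bounded weak solution $u\in W_0^{1,p}(\Omega)$ of $-\Delta_pu=h$ with $|h|\le c(1+|\nabla u|^p)$ belongs to $C^{1,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$. The inequalities $0<u\le M$ then hold at every point of $\Omega$.
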